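\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}

\begin{document}
\title[Fano varieties fibred over varieties of general type]
{Fano and $K$-trivial varieties fibred over varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic, we construct smooth Fano varieties, and
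smooth projective varieties with trivial canonical bundle, which are fibred
with normal general fibres over canonical surfaces of general type. We also
construct flat fibrations of this kind over smooth varieties whose
anticanonical divisor is not pseudo-effective. Thus Ambro's canonical bundle
formula, the theorem that images of Fano varieties are of Fano type, and the
Chen--Zhang theorem on a question of Demailly, Peternell and Schneider all
fail for smooth Fano or $K$-trivial total spaces. The examples follow from a
general existence theorem, which shows for instance that every normal
purely inseparable quotient of height one of a projective space is the base
of a Mori fibre space whose total space is a smooth Fano variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For complex varieties, the canonical divisor of the total space of a
fibration strongly restricts the base. Let $f\colon X\to Z$ be a fibration
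from a smooth complex projective variety to a normal variety. If
$K_X\sim_\QQ0$, Ambro's canonical bundle formula \cite{Amb05} gives an
effective divisor $\Delta$ such that $(Z,\Delta)$ is klt and
$K_Z+\Delta\sim_\QQ0$. If $X$ is Fano, then $Z$ is of Fano type, by
Prokhorov--Shokurov \cite{PS09} and Fujino--Gongyo \cite{FG12}. If $-K_X$ is
nef and $K_Z$ is $\QQ$-Cartier, then $-K_Z$ is pseudo-effective; this is the
answer of Chen and Zhang \cite{CZ13} to a question of Demailly, Peternell and
Schneider \cite{DPS01}. In none of these cases can $Z$ be of general type.

In characteristic $p>0$, statements of this kind are known under additional
hypotheses. Koll\'ar, Miyaoka and Mori \cite{KMM92} showed that the image of
a smooth Fano variety under a smooth morphism is Fano. The base is of Fano
type if $X$ is globally $F$-regular, by Schwede and Smith \cite{SS10}. Ejiri
\cite{Eji19} proved that positivity of $-K_X$ descends to the base under
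$F$-purity hypotheses on the fibres. There are canonical bundle formulas for
globally $F$-split fibres \cite{DS17}, and weaker formulas in relative
dimension one \cite{Wit21,CWZ23}.

Singular fibres are known to cause pathologies. In characteristics two and
three, Tanaka \cite{Tan20} found log Mori fibre spaces with klt total space
and non-klt base. Subadditivity of the Kodaira dimension fails
\cite{CEKZ21}, as does its anticanonical counterpart \cite{BBC23}. The
examples in the last two papers come from Tango--Raynaud surfaces, so they lie
over curves of genus at least two. When $X$ is smooth and $-K_X$ is nef, this
source of examples disappears: Ejiri and Patakfalvi \cite{EP23} proved that
the Albanese morphism of $X$ is then surjective, with no hypothesis on its
fibres. This leaves the following problem.

\begin{ques}\label{ques:main}
Let $f\colon X\to Z$ be a fibration in characteristic $p>0$, with $X$ smooth
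and projective.
\begin{itemize}
\item[(1)] If $K_X\sim0$, is there an effective $\QQ$-divisor $\Delta$ with
$K_Z+\Delta\sim_\QQ0$?
\item[(2)] If $X$ is Fano, is $Z$ of Fano type?
\item[(3)] If $-K_X$ is nef and $Z$ is smooth, is $-K_Z$ pseudo-effective?
\end{itemize}
Do these statements hold at least when the general fibre of $f$ is normal?
\end{ques}

We show that all of these questions have a negative answer, for every $p$.

\begin{thm}[see Section~\ref{sec:examples}]\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$r\ge2$. There exist a smooth Fano variety $X$, a smooth connected divisor
$Y\in|-K_X|$, so that $K_Y\sim0$, and a Mori fibre space $f\colon X\to Z$
with the following properties. Both $f$ and $f|_Y$ are equidimensional
fibrations. Their general fibres are normal local complete intersections
whose singular loci have codimension at least $r$. The base can be chosen to
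satisfy any one of the conditions below.
\begin{itemize}
\item[\rm(A)] $Z$ has isolated canonical hypersurface singularities and $K_Z$
is ample. For $r=2$, one can take $Z$ to be a surface with Du Val
singularities.
\item[\rm(B)] $Z$ is smooth and $-K_Z$ is not pseudo-effective. In this case
$f$ and $f|_Y$ are flat.
\item[\rm(C)] {\rm(}For $r=2$.{\rm)} $Z$ is a normal Gorenstein surface which
is not log canonical.
\end{itemize}
\end{thm}

Case (B) alone answers the three parts of Question~\ref{ques:main}. All three
cases are applications of one existence theorem. A finite surjective morphism
$\pi\colon P\to Z$ of normal varieties has \emph{height one} if
$K(P)^p\subseteq K(Z)\subsetneq K(P)$.

\begin{thm}[see Section~\ref{sec:existence}]\label{thm:general}
Let $P$ be a smooth projective variety with $-K_P\sim rA+B$, where $r\ge1$
and $A,B$ are very ample. Let $\pi\colon P\to Z$ be a morphism of height one.
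Then in every sufficiently large dimension there exist a smooth Fano variety
$X$, a smooth connected divisor $Y\in|-K_X|$, and a Mori fibre space
$f\colon X\to Z$ such that
\begin{itemize}
\item[\rm(1)] $f$ and $f|_Y$ are equidimensional fibrations; and
\item[\rm(2)] their general fibres are reduced local complete intersections
whose singular loci have codimension at least $r$. In particular, they are
normal if $r\ge2$.
\end{itemize}
\end{thm}

There is no condition here on the singularities of $Z$ or on $K_Z$.

The proof goes as follows. Write $Z=P/\cG$ for a foliation $\cG$. The
difference between $K_Z$ and $K_P$ is $-(p-1)\det\cG$, and it can be as
positive as we like. On a projective bundle $W$ over $P$ we build a foliation
$\cF$, which gives a diagram
\[
\xymatrix@R=4ex@C=6ex{
W\ar[r]^-{\rho}\ar[d]_g & Q=W/\cF\ar[d]^h\\
P\ar[r]^-{\pi} & Z=P/\cG.}
\]
At a general point $\cF$ surjects onto $\cG$, which makes $h$ separable.
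Along a subvariety $P\times\PP^N$ of codimension $r$, however, $\cF$ is
tangent to the factor $\PP^N$. As a result $\det\cF$ is a multiple of the
tautological class of $W$. The multiple does not depend on $N$, so it is
outweighed by $-K_W$ when $N$ is large. Finally, we remove the singularities
of $Q$ by taking a complete intersection. The number and the degrees of its
equations do not depend on $N$ either, so the result is still Fano.

Several ingredients have earlier sources. Quotients by vector fields which
mix two factors go back to Moret-Bailly \cite{MB81}. Chen, Wang and Zhang gave
a criterion for a fibration between such quotients to be separable
\cite[Lemma~3.3]{CWZ23}, and used it to construct $K$-trivial threefolds
\cite{CWZ24}. Our Lemma~\ref{lem:smooth} is a pointwise form of one direction
of their criterion. The vector fields that we use on $\PP^N$ are variants of
Hirokado's \cite{Hir99}, and cutting away the singularities of a quotient is
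the method of Godeaux and Serre \cite{Ser58}. Waldron and Witaszek \cite{WW26}
recently used foliations in characteristic two to obtain a different
pathology, a smooth Fano fourfold with $H^1(\cO)\neq0$.

\begin{rmk}
(1) In Case (A) we have $\kappa(Y)=0$, the general fibre of $f|_Y$ is normal
with trivial canonical bundle, and a resolution of $Z$ is of general type. By
\cite{EP23}, the base of such a fibration cannot be a curve. So dimension two
is the smallest possible for the base.

(2) The bases in Case (A) are not smooth, and we do not obtain a base which is
both smooth and of general type. The dimension of $X$ is large and grows with
$p$. The theorem says nothing about the case where $p$ is large compared with
$\dim X$.
\end{rmk}

\subsection{Notation and conventions}
\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$.
Varieties are integral and quasi-projective, and points are closed points.
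\item A \emph{fibration} is a projective morphism $f\colon X\to Z$ between
normal varieties with $f_*\cO_X=\cO_Z$. It is a \emph{Mori fibre space} if
$\dim Z<\dim X$, $-K_X$ is $f$-ample, and all curves contracted by $f$ are
numerically proportional.
\item $\PP(\mathcal E)$ parametrizes rank one quotients of $\mathcal E$. The
fibre of a vector bundle $\mathcal E$ at a point $x$ is $\mathcal E(x)$.
\item A divisor on $P$ and its pullback to a variety over $P$ are denoted by
the same letter.
\end{itemize}

\section{Preparations}\label{sec:prelim}

This section contains three lemmas on quotient maps, together with the forms
of the Bertini and Lefschetz theorems that we need.

\subsection{Foliations and their quotients}\label{sec:foliations}
Let $W$ be a smooth variety. A \emph{foliation} is a saturated subsheaf
$\cF\subseteq\cT_W$ closed under Lie brackets and $p$-th powers. The functions
killed by $\cF$ are its \emph{first integrals}. They form the structure sheaf
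of a normal variety $Q=W/\cF$, which is projective if $W$ is. The quotient map
$\rho\colon W\to Q$ is a finite homeomorphism of degree $p^e$, where $e$ is the
rank of $\cF$.

We call $\cF$ \emph{smooth} if it is a subbundle of $\cT_W$. In that case $Q$
is smooth, $\rho$ is flat, the differentials of the first integrals at a point
$x$ span the annihilator of $\cF(x)$, and
\begin{equation}\label{eq:can}
\omega_{W/Q}:=\omega_W\otimes\rho^*\omega_Q^{-1}\cong(\det\cF)^{\otimes(p-1)}.
\end{equation}
For these facts see \cite{Eke87}, \cite[Part~I, Lecture~III]{MP97} and
\cite[Propositions~2.9 and 2.10]{PW22}.

\begin{lem}\label{lem:coord}
Let $\cF$ be a smooth foliation of rank $e$ on a smooth variety $W$ of
dimension $d$, and let $x\in W$.
\begin{itemize}
\item[\rm(1)] Let $t_1,\dots,t_e\in\mathfrak m_x$ have differentials which
restrict to a basis of $\cF(x)^\vee$. Let $z_1,\dots,z_{d-e}\in\mathfrak m_x$
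be first integrals with independent differentials at $x$. Then
$t_1^p,\dots,t_e^p,z_1,\dots,z_{d-e}$ is a regular system of parameters of
$\cO_{Q,\rho(x)}$. The monomials $t^\alpha$ with $0\le\alpha_i<p$ form a basis
of $\cO_{W,x}$ over $\cO_{Q,\rho(x)}$.
\item[\rm(2)] Let $\Sigma\subseteq W$ be a smooth closed subvariety with
$\cF|_\Sigma\subseteq\cT_\Sigma$. Then $\cF|_\Sigma$ is a smooth foliation on
$\Sigma$. Its quotient $\overline\Sigma$ is a closed subscheme of $Q$, and
$\rho^{-1}(\overline\Sigma)=\Sigma$ as schemes.
\end{itemize}
\end{lem}

\begin{proof}
(1) The $t_i$ and $z_j$ form a regular system of parameters of $\cO_{W,x}$.
Let $I\subseteq\mathfrak m_{\rho(x)}$ be the ideal generated by the $t_i^p$
and the $z_j$. Then $\cO_{W,x}/I\cO_{W,x}$ has the $p^e$ monomials $t^\alpha$
as a basis. Since $\rho$ is a flat homeomorphism of degree $p^e$, the ideal
$\mathfrak m_{\rho(x)}\cO_{W,x}$ also has colength $p^e$. Hence it equals
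$I\cO_{W,x}$, and $I=\mathfrak m_{\rho(x)}$ by faithful flatness. The last
assertion follows from Nakayama's lemma.

(2) Local sections of $\cF$ preserve the ideal of $\Sigma$, so restriction to
$\Sigma$ is compatible with brackets and $p$-th powers. It also takes first
integrals to first integrals, which gives a morphism $\overline\Sigma\to Q$.
Let $x\in\Sigma$ and choose the $t_i$ as in (1). By (1), applied to $W$ and to
$\Sigma$, the monomials $t^\alpha$ are a basis both of $\cO_{W,x}$ over
$\cO_{Q,\rho(x)}$ and of $\cO_{\Sigma,x}$ over $\cO_{\overline\Sigma,\rho(x)}$.
Thus the surjection $\cO_{W,x}\to\cO_{\Sigma,x}$ is a direct sum of copies of
$\cO_{Q,\rho(x)}\to\cO_{\overline\Sigma,\rho(x)}$. The latter map is therefore
surjective, and its kernel generates the ideal of $\Sigma$.
\end{proof}

\subsection{Smoothness of a morphism between quotients}

\begin{lem}[{cf.~\cite[Lemma~3.3]{CWZ23}}]\label{lem:smooth}
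Let $g\colon W\to P$ be a smooth morphism of smooth varieties. Let $\cF$ and
$\cG$ be smooth foliations on $W$ and $P$ with $dg(\cF)\subseteq g^*\cG$. If
$\cF(x)\to\cG(g(x))$ is surjective, then the induced morphism
$h\colon W/\cF\to P/\cG$ is smooth at the image of $x$.
\end{lem}

\begin{proof}
Choose functions $t_i,z_j$ at $g(x)$ as in Lemma~\ref{lem:coord}(1) for $\cG$.
The differentials of the $g^*t_i$ are independent on $\cF(x)$, by the
surjectivity assumption. The $g^*z_j$ are first integrals of $\cF$, and their
differentials are independent because $g$ is smooth. So both collections can
be completed to collections as in Lemma~\ref{lem:coord}(1) for $\cF$. Hence
$h$ pulls back the regular system of parameters $t_i^p,z_j$ to part of a
regular system of parameters.
\end{proof}

\subsection{Sections on a quotient}

\begin{lem}\label{lem:trace}
Let $\rho\colon W\to Q$ be a finite flat surjective morphism of smooth
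varieties, $\cM$ a line bundle on $Q$, and $T\subset Q$ a finite subscheme.
Put $\mathcal N=\rho^*\cM\otimes\omega_{W/Q}$. If
$H^0(W,\mathcal N)\to H^0(\rho^{-1}T,\mathcal N|_{\rho^{-1}T})$ is surjective,
then so is $H^0(Q,\cM)\to H^0(T,\cM|_T)$.
\end{lem}

\begin{proof}
By duality $\rho_*\omega_{W/Q}\cong(\rho_*\cO_W)^\vee$. The inclusion
$\cO_Q\to\rho_*\cO_W$ splits locally, so its dual is surjective. Twisting by
$\cM$ gives a surjection $\rho_*\mathcal N\to\cM$. In the commutative square
\[
\xymatrix@R=3.5ex{
H^0(W,\mathcal N)\ar[r]\ar[d] &
H^0(\rho^{-1}T,\mathcal N|_{\rho^{-1}T})\ar[d]\\
H^0(Q,\cM)\ar[r] & H^0(T,\cM|_T)}
\]
the top and right arrows are thus surjective, and so is the bottom one.
\end{proof}

We will combine this with the elementary fact that a subscheme of length $l$
of a projective space imposes independent conditions on forms of any degree
at least $l-1$.

\subsection{The theorems of Bertini and Lefschetz}
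Let $\Lambda$ be a finite-dimensional space of sections of a line bundle $\cM$
on a variety, and let $S$ be a smooth locally closed subscheme. We say that
$\Lambda$ is \emph{immersive on $S$} if $\Lambda\to H^0(T,\cM|_T)$ is
surjective for every connected subscheme $T\subseteq S$ of length at most two.
Equivalently, $\Lambda$ defines an unramified morphism on $S$. This property
passes to smooth locally closed subschemes of $S$. We say that sections are
\emph{transversal on $S$} if their restrictions to $S$ have independent
differentials at every common zero in $S$.

\begin{thm}[{\cite[Th\'eor\`eme~6.3]{Jou83}}]\label{thm:bertini}
If $\Lambda$ is immersive on $S$, then general sections
$s_1,\dots,s_c\in\Lambda$ are transversal on $S$.
\end{thm}

\begin{lem}\label{lem:lefschetz}
Let $T\subseteq\PP^M$ be the zero set of $c$ forms of positive degree, where
$M-c\ge3$. Then $T$ is connected, and $H^2(T,\QQ_\ell)$ is spanned by the
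hyperplane class for $\ell\ne p$.
\end{lem}

\begin{proof}
The complement of $T$ is smooth of dimension $M$ and is covered by $c$ affine
open sets. By Artin vanishing, its $\ell$-adic cohomology is zero in degrees
at least $M+c$. By Poincar\'e duality, $H^i_c(\PP^M\setminus T,\QQ_\ell)=0$
for $i\le M-c$. So $H^i(\PP^M,\QQ_\ell)\to H^i(T,\QQ_\ell)$ is bijective for
$i\le2$.
\end{proof}

\section{Construction of the ambient quotient}\label{sec:construction}

In this section and the next, $\pi\colon P\to Z$, $A$, $B$ and $r$ are as in
Theorem~\ref{thm:general}. We put
\[
n=\dim P,\qquad \deg\pi=p^\nu,\qquad e=r\nu .
\]

\subsection{The choice of constants}\label{sec:constants}
Choose a $p$-basis of $K(P)$ over $K(Z)$, and let
$\partial_1,\dots,\partial_\nu$ be the dual derivations of $K(P)$. They
commute, they satisfy $\partial_j^p=0$, and their common kernel is $K(Z)$.

Fix a nonzero section $\sigma\in H^0(P,A)$. As $A$ is ample, we can also fix
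an integer $b\ge1$ and a nonzero section $\tau\in H^0(P,bA)$ such that every
$\tau^p\partial_j$ is a regular section of $\cT_P(pbA)$. Set
\[
q=p(b+1),\qquad m=q-1,\qquad \gamma=(p-1)em,\qquad c=n+e+r .
\]
Let $a$ be a multiple of $p$ with $a\ge\gamma+2p^e$. Only now do we choose
$N$, which can be any integer with
\begin{equation}\label{eq:N}
N\ge\gamma+(c+1)a .
\end{equation}
Since $a\ge4$, this implies $N-c\ge n+3$.

\subsection{The projective bundle}
Let
\[
g\colon W=\PP\bigl(\cO_P^{\oplus(N+1)}\oplus\cO_P(A)^{\oplus r}\bigr)\to P,
\]
and let $\xi$ be the tautological class. The summands give sections
$w_0,\dots,w_N\in H^0(W,\xi)$ and $y_1,\dots,y_r\in H^0(W,\xi-A)$, which are
homogeneous coordinates on the fibres of $g$. We have
\begin{equation}\label{eq:KW}
-K_W\sim(N+r+1)\xi-K_P-rA\sim(N+r+1)\xi+B .
\end{equation}
The system $|\xi|$ is free and $\xi+B$ is ample. Hence $d\xi+B$ is ample for
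every $d\ge1$. Put
\[
\Sigma=\{y_1=\dots=y_r=0\}\cong P\times\PP^N .
\]
For $0\ne\alpha\in H^0(P,A)$, the open set $\{y_i\alpha\ne0\}$ is isomorphic to
$\{\alpha\ne0\}\times\mathbb A^{N+r}$. As $A$ is very ample, its coordinate
ring is generated by the functions $s/(y_i\alpha)$ with $s\in H^0(W,\xi)$.
These open sets cover $W\setminus\Sigma$. So $|\xi|$ embeds every connected
finite subscheme of $W\setminus\Sigma$.

\subsection{The foliation}
Index the coordinates of $k^e$ by the pairs $(i,j)$ with $1\le i\le r$ and
$1\le j\le\nu$. Choose linear forms
$L_l(\lambda)=\sum_{i,j}\beta_{ijl}\lambda_{ij}$ on $k^e$, for $0\le l\le N$,
such that any $e$ of them are independent. Define
\[
\theta_{ij}=\sum_{l=0}^N\beta_{ijl}\,w_l^q\frac{\partial}{\partial w_l}.
\]
Let $C\subseteq\mathbb A^{N+1}$ be the set of points $w$ at which the $e+1$
vectors $\theta_{ij}(w)$ and $w$ are linearly dependent. It is a closed cone
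containing the origin. Put
\[
\Gamma=\{(w_0,\dots,w_N)\in C\}\subseteq W,\qquad
W^\circ=W\setminus\Gamma,\qquad U=\PP^N\setminus\PP(C).
\]

\begin{lem}\label{lem:Gamma}
We have $\dim\Gamma<c$. In particular, $\Gamma$ has codimension at least two
in $W$.
\end{lem}

\begin{proof}
A point $w\in C$ satisfies $L_l(\lambda)w_l^q=\mu w_l$ for all $l$, for some
nonzero $(\lambda,\mu)\in k^e\times k$. If $\mu\neq0$, we may assume $\mu=1$.
For each $\lambda$ there are then finitely many solutions $w$, so such points
form a set of dimension at most $e$. If $\mu=0$, then at most $e-1$ of the
numbers $L_l(\lambda)$ vanish, so at most $e-1$ coordinates of $w$ are
nonzero. Thus $\dim C\le e$. Each fibre of $\Gamma\to P$ is the
projectivization of $C\times\mathbb A^r$, and so $\dim\Gamma\le n+e+r-1$.
\end{proof}

Put $u_l=w_l/(y_1\sigma)$ and $v_i=y_i/y_1$, so that $v_1=1$ and
$K(W)=K(P)(u_0,\dots,u_N,v_2,\dots,v_r)$. Extend each $\partial_j$ to $K(W)$ by
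letting it kill all the $u_l$ and $v_i$. Define
\begin{equation}\label{eq:D}
D_{ij}=\sum_{l=0}^N\beta_{ijl}\,u_l^q\frac{\partial}{\partial u_l}
+v_i^m\Bigl(\frac{\tau}{\sigma^b}\Bigr)^p\partial_j
\qquad(1\le i\le r,\ 1\le j\le\nu).
\end{equation}
The derivations $\partial/\partial u_l$ and $\partial_j$ commute and have zero
$p$-th powers. As $p$ divides $q$, they kill all the coefficients in
\eqref{eq:D}. Hence the $D_{ij}$ commute and $D_{ij}^p=0$. By the formulas of
Jacobson and Hochschild, their $K(W)$-span is closed under brackets and $p$-th
powers. It therefore defines a foliation $\cF$ on $W$. Let
\[
\rho\colon W\to Q=W/\cF,\qquad Q^\circ=\rho(W^\circ).
\]
Since the $D_{ij}$ kill $K(Z)$, there is a morphism $h\colon Q\to Z$ with
$h\circ\rho=\pi\circ g$.

\begin{prop}\label{prop:Q}
The following statements hold.
\begin{itemize}
\item[\rm(1)] On $W^\circ$, the foliation $\cF$ is smooth and isomorphic to
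$\cO(-m\xi)^{\oplus e}$. Thus $Q^\circ$ is smooth, and
\[
\omega_{W^\circ/Q^\circ}\cong\cO(-\gamma\xi),\qquad
-\rho^*K_{Q^\circ}\sim(N+r+1-\gamma)\xi+B .
\]
\item[\rm(2)] The $\theta_{ij}$ span a smooth foliation $\cH$ of rank $e$ on
$U$. With $V=U/\cH$, the product $\overline\Sigma=P\times V$ is a closed
subvariety of $Q^\circ$, and
$\rho^{-1}(\overline\Sigma)=\Sigma\cap W^\circ=P\times U$ as schemes.
\item[\rm(3)] There is a smooth dense open set $Z^\circ\subseteq Z$ such that
$h$ is smooth at all points of $Q^\circ\setminus\overline\Sigma$ lying over
$Z^\circ$.
\end{itemize}
\end{prop}

\begin{proof}
Work over an open set of $P$ on which $\cO_P(A)$ has a generator $\alpha$.
Write $\sigma=\sigma_0\alpha$, $\tau=\tau_0\alpha^b$ and $\bar y_i=y_i\alpha$.
Over this open set, $W$ is the product with $\PP^{N+r}$, with homogeneous
coordinates $w_l,\bar y_i$. Let $\partial_j'$ be the extension of $\partial_j$
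to $K(P)[w,\bar y]$ which kills these coordinates, and let
$E=\sum_i\bar y_i\,\partial/\partial\bar y_i$. The derivation
$\partial_j'-\sigma_0^{-1}\partial_j(\sigma_0)E$ kills the $w_l$ and the
$\sigma_0\bar y_i$, so it induces $\partial_j$ on $K(W)$. Using $m=q-1$ and
$m-pb=p-1$, we obtain
\begin{equation}\label{eq:local}
(\sigma_0\bar y_1)^mD_{ij}=\theta_{ij}+\bar y_i^{\,m}
\Bigl(\sigma_0^{p-1}\tau_0^p\,\partial_j'
-\sigma_0^{p-2}\tau_0^p\,\partial_j(\sigma_0)\,E\Bigr).
\end{equation}
The right side is homogeneous of degree $m$. Its coefficients are regular,
because $\tau_0^p\partial_j$ is regular and $p\ge2$. Hence
$\widetilde D_{ij}=(y_1\sigma)^mD_{ij}$ is a global section of $\cT_W(m\xi)$.

(1) The coordinates $w_l$ define a morphism $W^\circ\to U$. The second summand
in \eqref{eq:local} kills the $w_l$, so the differential of this morphism
sends $\widetilde D_{ij}$ to the class of $\theta_{ij}(w)$ modulo $w$. These
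classes are independent by the definition of $C$. So the $\widetilde D_{ij}$
embed $\cO(-m\xi)^{\oplus e}$ as a subbundle of $\cT_{W^\circ}$. This
subbundle is saturated and agrees generically with $\cF$, hence equals
$\cF|_{W^\circ}$. The formulas follow from \eqref{eq:can} and \eqref{eq:KW}.

(2) The second summand in \eqref{eq:local} vanishes along $\Sigma$, since
$m\ge1$. So along $P\times U$ the foliation $\cF$ is spanned by the
$\theta_{ij}$ and is tangent to the second factor. Lemma~\ref{lem:coord}(2),
applied to $\{o\}\times U$ for a point $o\in P$, shows that $\cH$ is a smooth
foliation. The quotient of $P\times U$ by the restriction of $\cF$ is then
$P\times V$. The rest follows from the same lemma applied to $P\times U$.

(3) Let $P^\circ\subseteq P$ be the dense open set where $\sigma\tau\ne0$ and
the $\partial_j$ are regular and pointwise independent. They span a smooth
foliation $\cG$ on $P^\circ$. As $Z$ is normal, the open set
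$Z^\circ=\pi(P^\circ)$ equals $P^\circ/\cG$, and so it is smooth. By
\eqref{eq:local},
\[
dg(\widetilde D_{ij})=\bar y_i^{\,m}\sigma_0^{p-1}\tau_0^p\,\partial_j .
\]
Thus $dg(\cF)\subseteq g^*\cG$ on $W^\circ\cap g^{-1}(P^\circ)$, with equality
wherever some $y_i$ is nonzero. Now apply Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Linear systems on the quotient}
The point of the next statement is that its bound is independent of $N$.

\begin{prop}\label{prop:sections}
Let $\cM$ be a line bundle on $Q^\circ$ with
$\rho^*\cM\cong\cO_{W^\circ}(d\xi+\epsilon B)$, where $d\ge\gamma+2p^e$ and
$\epsilon\in\{0,1\}$. Then $H^0(Q^\circ,\cM)$ is finite-dimensional and
generates $\cM$. It is immersive
\begin{itemize}
\item[\rm(i)] on $Q^\circ\setminus\overline\Sigma$;
\item[\rm(ii)] on $\{o\}\times V$ for every $o\in P$;
\item[\rm(iii)] on $\overline\Sigma$, if $\epsilon=1$.
\end{itemize}
\end{prop}

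\begin{proof}
By Lemma~\ref{lem:Gamma}, pullback embeds $H^0(Q^\circ,\cM)$ into
$H^0(W,d\xi+\epsilon B)$, which gives finite dimensionality. Global generation
will follow from (i) and (ii).

Let $T$ be a connected subscheme of length at most two of one of the listed
varieties. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:Q}(1), it is
enough to show that $H^0(W,(d-\gamma)\xi+\epsilon B)$ surjects onto the
sections of this line bundle over $\rho^{-1}T$.

In case (i), $\rho^{-1}T$ is a connected subscheme of $W\setminus\Sigma$ of
length at most $2p^e$. It is embedded by $|\xi|$, and $d-\gamma\ge2p^e$. This
settles the case $\epsilon=0$. For $\epsilon=1$, multiply by a section of $B$
which does not vanish on the support of $\rho^{-1}T$.

In cases (ii) and (iii), let $T_1\subset P$ and $T_2\subset V$ be the
scheme-theoretic images of $T$. The preimage $T_2'\subset U$ of $T_2$ has
length at most $2p^e$. By Proposition~\ref{prop:Q}(2), $\rho^{-1}T$ is a closed
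subscheme of $T_1\times T_2'$. Forms of degree $d-\gamma$ in the $w_l$ surject
onto the sections over $T_2'$. Also $H^0(P,\epsilon B)$ surjects onto the
sections over $T_1$: in case (ii) $T_1$ is a reduced point, and in case (iii)
$B$ is very ample. The products of these two kinds of sections therefore
surject onto the sections over $T_1\times T_2'$.
\end{proof}

\section{The existence theorem}\label{sec:existence}

We now cut $X$ and $Y$ out of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $p$ divides $a$, the $a$-th powers of the transition functions of
$\cO_W(\xi)$ are first integrals. They define a line bundle $H$ on $Q$ with
$\rho^*H\cong\cO_W(a\xi)$, and $H$ is generated by the $a$-th powers of the
sections of $\cO_W(\xi)$. On $\overline\Sigma$ the sections $w_l^a$ generate
$H$, so $H|_{\overline\Sigma}$ is the pullback of a line bundle $H_V$ on $V$.
As $Q$ is normal, Lemma~\ref{lem:Gamma} gives $H^0(Q,H)=H^0(Q^\circ,H)$.

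Put $\cM=\omega_{Q^\circ}^{-1}\otimes H^{-c}$. By Proposition~\ref{prop:Q}(1)
and \eqref{eq:N},
\begin{equation}\label{eq:M}
\rho^*\cM\cong\cO_{W^\circ}(a'\xi+B),\qquad a'=N+r+1-\gamma-ca\ge a .
\end{equation}
So Proposition~\ref{prop:sections} applies to $H$ with $\epsilon=0$ and to
$\cM$ with $\epsilon=1$.

Fix a point $z_0=\pi(o_0)\in Z^\circ$. Let $F_0$ be the scheme-theoretic fibre
of $Q^\circ\setminus\overline\Sigma\to Z$ over $z_0$. It is smooth by
Proposition~\ref{prop:Q}(3). Choose general sections
$s_1,\dots,s_c\in H^0(Q,H)$, and then a general section
$s_0\in H^0(Q^\circ,\cM)$. Since $H$ is globally generated and $\dim\Gamma<c$,
the projective scheme
\[
X=\{s_1=\dots=s_c=0\}\subset Q
\]
is contained in $Q^\circ$. Put $Y=X\cap\{s_0=0\}$ and $f=h|_X$.

\medskip
\noindent{\bf Step 1.} \emph{$X$ is smooth of pure codimension $c$ in $Q$, and
$Y$ is a smooth divisor on $X$.}
\smallskip

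By Proposition~\ref{prop:sections}(i) and Theorem~\ref{thm:bertini}, the
sections $s_1,\dots,s_c$ are transversal on $Q^\circ\setminus\overline\Sigma$
and on $F_0$. Since $H^0(P,\cO_P)=k$, we have
$H^0(\overline\Sigma,H)=H^0(V,H_V)$. The image of $H^0(Q,H)$ in this space is
immersive on $V$, by Proposition~\ref{prop:sections}(ii). So the images of the
$s_i$ are transversal on $V$, and they cut out a smooth subscheme $V'$ of pure
dimension $N-c$. Their pullbacks to $P\times V$ are then transversal as well.
A fortiori, the differentials of the $s_i$ on $Q^\circ$ are independent at
every point of
\[
X\cap\overline\Sigma=P\times V' .
\]
This proves the assertion for $X$. Note that $V'$ is projective, because $X$
is.

By Proposition~\ref{prop:sections}(i),\,(iii) and Theorem~\ref{thm:bertini},
the section $s_0$ is transversal on each of the smooth schemes
$X\setminus\overline\Sigma$, $X\cap F_0$ and $P\times V'$. Hence $Y$ is a
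smooth divisor, and $Y\cap F_0$ is smooth.

\medskip
\noindent{\bf Step 2.} \emph{$-K_X$ is ample and $Y\in|-K_X|$.}
\smallskip

By adjunction $\omega_X^{-1}\cong\cM|_X$, so $Y\in|-K_X|$. The scheme
$\rho^{-1}(X)$ is closed in $W$. By \eqref{eq:M}, the pullback of
$\omega_X^{-1}$ to it is the restriction of the ample bundle
$\cO_W(a'\xi+B)$. As $\rho^{-1}(X)\to X$ is finite and surjective,
$\omega_X^{-1}$ is ample.

\medskip
\noindent{\bf Step 3.} \emph{Every fibre of $f$ is connected of pure dimension
$\delta:=N+r-c$. Every fibre of $f|_Y$ is connected of pure dimension
$\delta-1$.}
\smallskip

Let $z=\pi(o)$. The morphism $\rho$ induces a finite universal homeomorphism
$T_o\to X_z$, where $T_o=\rho^{-1}(X)\cap g^{-1}(o)$ is cut out by $c$ forms of
degree $a$ in $g^{-1}(o)\cong\PP^{N+r}$. Thus $T_o$ is nonempty, its components
have dimension at least $\delta$, and it is connected by
Lemma~\ref{lem:lefschetz}. Its intersection with the codimension $r$ linear
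subspace $\Sigma\cap g^{-1}(o)$ is homeomorphic to $V'$, which has dimension
$\delta-r$. So no component of $T_o$ has dimension greater than $\delta$.

The space $\Lambda=H^0(Q^\circ,\cM)$ generates the ample bundle $\cM|_X$, so it
defines a finite morphism on $X$. Vanishing on a given subvariety of $X$ of
dimension $\delta$ therefore imposes at least $\delta+1$ linear conditions on
$\Lambda$. Consider the constructible set of pairs $(z,s)\in Z\times\Lambda$
such that $s$ vanishes on a component of $X_z$. Its dimension is at most
$n+\dim\Lambda-\delta-1<\dim\Lambda$. Hence the general section $s_0$ vanishes
on no component of any fibre, and all fibres of $f|_Y$ have pure dimension
$\delta-1$. The section $\rho^*s_0$ extends to $W$, so each of these fibres is
homeomorphic to the zero set of $c+1$ forms in $\PP^{N+r}$. They are connected
by Lemma~\ref{lem:lefschetz}.

In particular $X$ and $Y$ are connected, so they are smooth varieties.

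\medskip
\noindent{\bf Step 4.} \emph{Assertion {\rm(2)} holds, and $f$ and $f|_Y$ are
fibrations.}
\smallskip

Over $Z^\circ$, both maps are equidimensional morphisms between smooth
varieties. So they are flat there, and their fibres are local complete
intersections. By Step~1, the singular locus of $X_{z_0}$ lies in
$\{o_0\}\times V'$, which has dimension $\delta-r$. The singular locus of
$Y_{z_0}$ lies in $Y\cap(\{o_0\}\times V')$, which has dimension $\delta-r-1$
since $s_0$ is general.

The non-smooth locus of each map is closed, hence proper over $Z$. By upper
semicontinuity of fibre dimension, the singular locus of a general fibre has
codimension at least $r$. By Serre's criteria, the general fibres are reduced,
and they are normal if $r\ge2$.

Being connected and reduced, the general fibres have only constant global
functions. So the finite torsion-free $\cO_Z$-algebras $f_*\cO_X$ and
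$f_*\cO_Y$ have rank one. They equal $\cO_Z$ because $Z$ is normal.

\medskip
\noindent{\bf Step 5.} \emph{$f$ is a Mori fibre space.}
\smallskip

Let $\mathcal L$ be a line bundle on $X$. Apply Lemma~\ref{lem:lefschetz} to
$T_o$. It gives a number $\lambda_o$ such that
$\mathcal L\cdot R=\lambda_o(H\cdot R)$ for every curve
$R\subseteq X_{\pi(o)}$. Fix a projective curve $R_0\subseteq V'$. The curves
$\{o\}\times R_0\subseteq X_{\pi(o)}$, for $o\in P$, are algebraically
equivalent in $X$ and have positive degree with respect to $H$. Hence
$\lambda_o$ does not depend on $o$. So all curves contracted by $f$ are
numerically proportional.

Finally $\dim X=n+\delta=N-e$, and $N$ was any integer satisfying
\eqref{eq:N}. So every sufficiently large dimension occurs.
\end{proof}

\section{Examples of bases}\label{sec:examples}

This section provides the three kinds of base in Theorem~\ref{thm:main}.

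\subsection{Inseparable covers of projective space}\label{sec:covers}
The following covers are classical; see for instance \cite{Kol95}. Let $n\ge2$
be even, and let $G$ be a form of degree $pd$ on $\PP^n$. Define
\[
Z=\{z^p=G(x)\}
\]
in the total space of $\cO_{\PP^n}(d)$, and let $\varphi\colon Z\to\PP^n$ be
the projection. It is a finite homeomorphism, and by adjunction
\begin{equation}\label{eq:KZ}
\omega_Z\cong\varphi^*\cO_{\PP^n}\bigl((p-1)d-n-1\bigr).
\end{equation}
The singular points of $Z$ are the points over the critical points of $G$. If
these are finite in number, then $Z$ is a normal variety. In that case, let
$G'$ be the form whose coefficients are the $p$-th roots of those of $G$. The
formulas $x_i=X_i^p$ and $z=G'(X_0,\dots,X_n)$ define a morphism
$\pi\colon\PP^n\to Z$ of height one and degree $p^{n-1}$.

\begin{examp}[for Case (A)]\label{ex:A}
Take $n\ge r$ even, $d=n+2$, and $G$ general. Forms of degree $pd$ realize all
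$2$-jets at every point. As $n$ is even, a general quadratic form in $n$
variables has nondegenerate polar form, also when $p=2$. So a degenerate
critical point at a given point of $\PP^n$ is a condition of codimension $n+1$
on $G$. Hence all critical points of $G$ are nondegenerate, and in particular
isolated. By the formal Morse lemma, each singular point of $Z$ has the form
\[
z^j=u_1u_2+\dots+u_{n-1}u_n,\qquad j=p .
\]
Blowing up such a double point with $j\ge2$ adds $n-2$ times the exceptional
Cartier divisor to the canonical class. The result is smooth if $j\le3$.
Otherwise it has one singular point, of the same form with $j$ replaced by
$j-2$. So $Z$ has canonical singularities, which are of type $A_{p-1}$ when
$n=2$. By \eqref{eq:KZ}, $K_Z$ is ample.

The hypotheses of Theorem~\ref{thm:general} hold with $P=\PP^n$, $A=\cO(1)$ and
$B=\cO(n+1-r)$.
\end{examp}

\begin{examp}[for Case (C)]\label{ex:C}
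Take $n=r=2$ and $d=4$. Let $G$ be general among the forms of degree $4p$ with
multiplicity at least $3p$ at a point $o$. Since $4p\ge3p+2$, these forms
realize all $2$-jets at every other point. So the critical points of $G$ away
from $o$ are nondegenerate, and $Z$ is a normal Gorenstein surface.

Let $S\to\PP^2$ be the blow-up of $o$, with exceptional curve $E$, and let $L$
be the pullback of a line. Then $G$ defines a section of $\cO_S(p(4L-3E))$.
Its $p$-th root gives an integral Gorenstein surface $Z'$, finite over $S$,
with a proper birational morphism $\psi\colon Z'\to Z$. The dualizing sheaf of
$Z'$ is the pullback of $K_S+(p-1)(4L-3E)$. Writing $E'$ for the pullback of
$E$, we get
\[
K_{Z'}=\psi^*K_Z+(4-3p)E' .
\]
Normalizing $Z'$ can only lower the coefficients, since it subtracts the
conductor. So some exceptional divisor over $Z$ has discrepancy at most
$4-3p\le-2$, and $Z$ is not log canonical.

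The hypotheses of Theorem~\ref{thm:general} hold with $P=\PP^2$ and
$A=B=\cO(1)$.
\end{examp}

\subsection{A smooth base}

\begin{examp}[for Case (B)]\label{ex:B}
In $\PP^{2r+2}\times\PP^{3r+3}$, with coordinates $x_i$ and $y_j$, define
\[
P=\Bigl\{\sum_{i=0}^{2r+2}x_iy_{i+j}=0,\ \ 0\le j\le r+1\Bigr\},\qquad
Z=\Bigl\{\sum_{i=0}^{2r+2}x_i^py_{i+j}=0,\ \ 0\le j\le r+1\Bigr\}.
\]
For every $x\neq0$, each system consists of $r+2$ linear forms in $y$ in
echelon form, which are therefore independent. Hence $P$ and $Z$ are
$\PP^{2r+1}$-bundles over $\PP^{2r+2}$, and they are smooth complete
intersections. The map
\[
\pi\colon P\to Z,\qquad \bigl(x,(y_j)\bigr)\mapsto\bigl(x,(y_j^p)\bigr),
\]
is the relative Frobenius morphism over $\PP^{2r+2}$, so it has height one.
By adjunction,
\[
\omega_P^{-1}\cong\cO_P(r+1,\,2r+2),\qquad
\omega_Z^{-1}\cong\cO_Z\bigl(2r+3-p(r+2),\,2r+2\bigr).
\]
So the hypotheses of Theorem~\ref{thm:general} hold with $A=\cO(1,1)$ and
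$B=\cO(1,r+2)$.

Each fibre of $Z\to\PP^{3r+3}$ is cut out by $r+2$ equations in $\PP^{2r+2}$,
so all its components have positive dimension. Thus every point of $Z$ lies on
a curve contracted by this projection. Since $2r+3-p(r+2)\le-1$, the class
$-K_Z+\frac12\cO_Z(1,1)$ has negative degree on all such curves. It is
therefore not $\QQ$-effective, hence not big. As $\cO_Z(1,1)$ is ample, $-K_Z$
is not pseudo-effective.
\end{examp}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the morphisms $\pi\colon P\to Z$ of
Examples~\ref{ex:A}, \ref{ex:B} and \ref{ex:C}, taking $n=2$ in
Example~\ref{ex:A} when $r=2$. In each case $K_Y\sim0$ by adjunction. In
Case (B), the maps $f$ and $f|_Y$ are equidimensional morphisms between smooth
varieties, so they are flat.
\end{proof}

\end{document}
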